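\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lem}[thm]{\indent\sc Lemma}
\newtheorem{cor}[thm]{\indent\sc Corollary}
\newtheorem{prop}[thm]{\indent\sc Proposition}
\newtheorem{conj}[thm]{\indent\sc Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\indent\sc Definition}
\newtheorem{rem}[thm]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[Mazur--Tate elements modulo $p$]{A large sieve for Mazur--Tate elements and\\ the Mazur--Rubin equidistribution conjecture}
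\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and Rubin conjectured that the modular symbols occurring in a single Mazur--Tate element of large level are equidistributed modulo $p$. This is known on average over the level. We show that at every prime level they are close to equidistributed modulo all but $O(\log P)$ of the primes $p\le P$. We also show that for every $p$ no residue class contains more than $O(\log p)$ times its expected share. The constants do not depend on the level. We do not prove the conjecture for a fixed $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Mazur--Rubin equidistribution conjecture}
Let $E$ be an elliptic curve over $\Q$ of conductor $N$. For $S\ge1$, Mazur and Tate \cite{m-t} assembled the modular symbols of $E$ with denominator $S$ into an element of the group ring of $G_S=\Gal(\Q(\mu_S)/\Q)$. In the normalization of Ota \cite{ota} it is
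\[
\theta_S=\sum_{a\in(\Z/S\Z)^\times}\left(\left[\frac aS\right]^++\left[\frac aS\right]^-\right)\delta_a\in\Q[G_S],
\]
where $\delta_a$ raises roots of unity to the $a$-th power. Mazur and Tate predicted that $\theta_S$ lies in the $r$-th power of the augmentation ideal, where $r$ is the rank of $E(\Q)$. Ota proved this for a large class of square-free levels after inverting certain primes. Bullach and Honnor \cite{b-h} have since proved its $p$-part for general levels under mild hypotheses on $p$.

For a prime level $q$, that prediction imposes at most $r$ linear conditions modulo $p$ on the $q-1$ coefficients of $\theta_q$. The coefficients themselves are expected to be evenly spread. The following conjecture arose from the statistical study of modular symbols by Mazur and Rubin \cite{m-r}; see \cite{l-s} and \cite{c-n}.

\begin{conj}[Mazur--Rubin]\label{conj}
Let $p$ be an odd prime of good ordinary reduction such that the Galois representation on $E[p]$ is surjective. For each sign, the numbers $[a/S]^{\pm}$, $a\in(\Z/S\Z)^\times$, become equidistributed modulo $p$ as $S\to\infty$.
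\end{conj}

The difficulty is that only one level is available at a time. In this paper we fix the level and let $p$ vary.

\subsection{The main result}
Let $\lambda$ be one of the functions $[\,\cdot\,]^+$, $[\,\cdot\,]^-$ and $[\,\cdot\,]^++[\,\cdot\,]^-$. The numbers $\lambda(\gamma0)-\lambda(0)$, $\gamma\in\Gamma_0(N)$, form a group $c_\lambda\Z$ with $c_\lambda\in\Q_{>0}$. For a prime $q\nmid N$ and $a\in\F_q^\times$, we put
\begin{equation}\label{normalized}
m(a/q)=c_\lambda^{-1}\bigl(\lambda(a/q)-\lambda(0)\bigr)\in\Z.
\end{equation}
Outside a finite set of primes $p$ depending only on $E$, passing from $\lambda$ to $m$ just permutes the residue classes modulo $p$. We put
\[
\nu_q(b;p)=\frac{\#\{a\in\F_q^\times;\ m(a/q)\equiv b \bmod p\}}{q-1}.
\]

\begin{thm}[Theorem \ref{general}]\label{main}
There is a constant $C$ depending only on $E$ such that the following assertions hold for every prime $q\nmid N$.
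\begin{enumerate}
\item For $2\le P\le(\log q)^{1/4}$,
\[
\sum_{p\le P}\ p\sum_{b\bmod p}\left(\nu_q(b;p)-\frac1p\right)^2\le C\log P.
\]
\item For every prime $p\le(\log q)^{1/2}$ and every $b$,
\[
\nu_q(b;p)\le C\,\frac{\log p}{p}.
\]
\end{enumerate}
\end{thm}

By the Cauchy--Schwarz inequality, the term of $p$ in (1) is at least the square of $\sum_b|\nu_q(b;p)-1/p|$. Hence we obtain the following.

\begin{cor}\label{almost all}
Let $\varepsilon>0$ and $P\ge2$. For every prime $q\ge\exp(P^4)$ not dividing $N$, the inequality
\[
\sum_{b\bmod p}\left|\nu_q(b;p)-\frac1p\right|\le\varepsilon
\]
holds for all primes $p\le P$ with at most $C\varepsilon^{-2}\log P$ exceptions.
\end{cor}

\begin{rem}\label{first remark}
\begin{enumerate}
\item Theorem \ref{main} falls short of Conjecture \ref{conj}. The exceptional primes in Corollary \ref{almost all} may depend on $q$, so we do not obtain convergence for any fixed $p$. For a fixed large $p$, we obtain the conjectured upper bound within a factor $O(\log p)$. Composite levels are not treated.
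\item The analogue of Conjecture \ref{conj} in which all denominators up to a given bound are pooled was proved by Lee--Sun \cite{l-s} and by Constantinescu--Nordentoft \cite{c-n}. For denominators that are powers of a fixed prime, the conjecture is deduced in \cite{cusp} from a conjecture on the distribution of cusps. We know of no earlier unconditional bound of the type in Theorem \ref{main} at a single level.
\item More is known about the size of modular symbols. Petridis--Risager \cite{p-r} proved a Gaussian law on average over the denominator, and Blomer et al.\ \cite{bfkmms} computed the variance for a prime denominator. Limit laws for a single denominator are the subject of the recent preprints \cite{clt} and \cite{ded}. A Gaussian law concerns intervals of length comparable to $\sqrt{\log q}$ and does not detect residue classes.
\item No assumption is made on the rank, the reduction or the Galois representations of $E$. In this generality exceptional primes do occur (Section \ref{exceptional}).
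\end{enumerate}
\end{rem}

Theorem \ref{general} is more general than Theorem \ref{main} in two ways. It treats several modular symbols jointly, for example the full homology class of the path from $0$ to $a/q$ on $X_0(N)$. It also allows $a$ to range over an arbitrary dense subset of $\F_q^\times$, such as an interval or a coset of a subgroup of bounded index.

\subsection{The plan of proof}
We prove a large sieve inequality for the integers $m(a/q)$ (Theorem \ref{sieve}). It states that if $\T\subset\R/\Z$ is a finite well-spaced set and $T(x)=\sum_{t\in\T}\alpha_te^{2\pi itx}$, then
\begin{equation}\label{goal}
\frac1{q-1}\sum_{a\in\F_q^\times}|T(m(a/q))|^2\ll\log(2|\T|)\sum_{t\in\T}|\alpha_t|^2 .
\end{equation}

The integer $m(a/q)$ is essentially an integral along the geodesic from $i\infty$ to $a/q$. We remove a segment of length $O(\log H)$ from the middle of this geodesic, where $H$ is a parameter. The upper part then varies slowly with $a$, and the lower part varies slowly with $-1/(Na)\bmod q$. Expansion in $\SL_2(\F_q)$ shows that the two parts are independent up to an error $O(H^{-\kappa})$.

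This step is not new in spirit. The use of the Bourgain--Gamburd method \cite{b-g} to separate $a$ from its inverse is found in the work of Shkredov \cite{shk} and Moshchevitin--Murphy--Shkredov \cite{m-m-s}, and related methods are used in \cite{clt} and \cite{ded}.

The removed segment is negligible for a limit law, but it can change the residue class of $m(a/q)$ completely. We know nothing about its correlation with the other two parts. Our observation is that no such information is needed for an upper bound on a non-negative function. The segment shifts the argument of $T$ by $O(\log H)$, and we bound $|T|^2$ by its integral over all such shifts, as in Gallagher's proof of the large sieve \cite{gal}. This costs a factor $\log H$, while the error from expansion falls like a power of $H$. We may therefore take $H$ to be a fixed power of $|\T|$, independently of $q$, and this gives (\ref{goal}).

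\medskip
\textbf{Notation.}
We write $\Gamma=\Gamma_0(N)$ and $e(x)=\exp(2\pi ix)$. The upper half-plane $\HH$ carries the hyperbolic distance $d$ and the measure $d\mu=dx\,dy/y^2$. For $t\in\R^g$, we denote by $|t|$ the maximum norm and by $\|t\|$ the distance from $t$ to $\Z^g$ in that norm. The letter $q$ denotes a prime not dividing $N$, and $\Av_a$ denotes the average over $a\in\F_q^\times$. For such $a$ we put
\[
a'=-1/(Na)\in\F_q^\times.
\]
Implied constants depend only on $N$ and on the homomorphism $\varphi$ fixed in Section \ref{elements}.

\section{Mazur--Tate elements}\label{elements}

In this section we introduce modular symbols in the generality we need, and we split each of them into two parts.

We fix $g\ge1$ and a surjective homomorphism $\varphi:\Gamma\to\Z^g$ which vanishes on parabolic elements. By the Eichler--Shimura isomorphism, there are $f_1,\dots,f_g\in S_2(\Gamma)$ such that the function
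\[
I(z)=\left(\mathrm{Re}\Bigl(2\pi i\int_{i\infty}^zf_j(w)\,dw\Bigr)\right)_{1\le j\le g}\in\R^g,\qquad z\in\HH\cup\mathbb P^1(\Q),
\]
satisfies $I(\gamma z)=I(z)+\varphi(\gamma)$ for all $\gamma\in\Gamma$.

\begin{dfn}\label{def m}
For $a\in\F_q^\times$, we put $m(a/q)=I(a/q)-I(0)$.
\end{dfn}

The cusp $a/q$ is $\Gamma$-equivalent to $0$, so $m(a/q)\in\Z^g$.

\begin{rem}\label{elliptic case}
Let $f$ be the newform of $E$, and let $\Omega^+\in\R$ and $\Omega^-\in i\R$ be the periods of \cite[Section 2]{ota}. The rational numbers $[x]^\pm$ are defined by
\[
2\pi i\int_{i\infty}^xf(w)\,dw=[x]^+\Omega^++[x]^-\Omega^-\qquad(x\in\Q).
\]
The periods of $f$ form a lattice in $\C$. Hence, for each $\lambda$ as in the introduction, $\gamma\mapsto\lambda(\gamma0)-\lambda(0)$ is a non-zero homomorphism $\Gamma\to\Q$. Dividing it by $c_\lambda$ gives a homomorphism $\varphi$ as above with $g=1$, for which Definition \ref{def m} agrees with (\ref{normalized}).
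\end{rem}

We put $I^*(z)=I(-1/(Nz))$. Both $I$ and $I^*$ are invariant under $z\mapsto z+1$, because $\varphi$ vanishes on parabolic elements. Since the functions $\mathrm{Im}(z)|f_j(z)|$ are bounded on $\HH$, there is a constant $B$ such that
\begin{equation}\label{lipschitz}
|I(z)-I(w)|\le B\,d(z,w),\qquad|I^*(z)-I^*(w)|\le B\,d(z,w).
\end{equation}

\begin{prop}\label{splitting}
For $a\in\F_q^\times$ and $y,Y>0$, we have
\[
\left|m\Bigl(\frac aq\Bigr)-I\Bigl(\frac aq+iy\Bigr)+I^*\Bigl(\frac{a'}q+iY\Bigr)\right|\le B\,\bigl|\log(Nq^2yY)\bigr|.
\]
\end{prop}

\begin{proof}
We lift $a$ and $a'$ to integers and put $b=(1+Naa')/q\in\Z$. The matrix
\[
\gamma=\begin{pmatrix}b&a\\Na'&q\end{pmatrix}
\]
lies in $\Gamma$ and sends $0$ to $a/q$. Hence $m(a/q)=\varphi(\gamma)$. For $z=a'/q+iY$, we have
\[
\gamma\Bigl(\frac{-1}{Nz}\Bigr)=\frac{aNz-b}{N(qz-a')}=\frac aq+\frac i{Nq^2Y}.
\]
It follows that
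\[
m\Bigl(\frac aq\Bigr)=I\Bigl(\frac aq+\frac i{Nq^2Y}\Bigr)-I^*\Bigl(\frac{a'}q+iY\Bigr).
\]
The assertion now follows from (\ref{lipschitz}).
\end{proof}

\section{Averages along horocycles}\label{horocycles}

In this section we show that $e(t\cdot I)$ has small mean on low horocycles, uniformly in $t$ (Proposition \ref{decay}). The prime $q$ plays no role here.

\subsection{The twisted Laplacian}
For $t\in\R^g$, we define a character of $\Gamma$ by $\chi_t(\gamma)=e(t\cdot\varphi(\gamma))$. Let $L^2(\chi_t)$ be the space of functions $u$ on $\HH$ such that $u(\gamma z)=\chi_t(\gamma)u(z)$ and $|u|$ is square-integrable on $\Gamma\backslash\HH$. Let $\Delta$ be the non-negative Laplacian on this space. The following bound is well known (cf.\ \cite{p-s}).

\begin{lem}\label{bottom}
There is a constant $0<c\le1$ such that, for all $t$, the spectrum of $\Delta$ on $L^2(\chi_t)$ is contained in $[c\|t\|^2,\infty)$.
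\end{lem}

\begin{proof}
Let $u\in L^2(\chi_t)$ be smooth and compactly supported modulo $\Gamma$. We put $\mathcal E=\int_{\Gamma\backslash\HH}|\nabla u|^2d\mu$. We have to show that $\|t\|^2\|u\|_2^2\ll\mathcal E$.

We choose $\gamma_1,\dots,\gamma_g\in\Gamma$ which $\varphi$ maps to the standard basis of $\Z^g$. We also fix a closed disc $D_0\subset\HH$ and a closed disc $D_1\subset\HH$ containing $D_0$ and all the $\gamma_jD_0$. The map $D_1\to\Gamma\backslash\HH$ has bounded multiplicity. By the Poincar\'e inequality on $D_1$, there is therefore $b\in\C$ with $\int_{D_1}|u-b|^2d\mu\ll\mathcal E$. Restricting this to $D_0$ and to $\gamma_jD_0$, we obtain
\[
|\chi_t(\gamma_j)-1|^2\int_{D_0}|u|^2d\mu\ll\mathcal E.
\]
Since $\max_j|\chi_t(\gamma_j)-1|\ge4\|t\|$, we have
\begin{equation}\label{on disc}
\|t\|^2\int_{D_0}|u|^2d\mu\ll\mathcal E.
\end{equation}

The function $|u|$ is $\Gamma$-invariant and satisfies $|\nabla|u||\le|\nabla u|$ almost everywhere. Let $A$ be its mean value on $\Gamma\backslash\HH$. The eigenvalue $0$ of the untwisted Laplacian is simple and isolated, so $\int_{\Gamma\backslash\HH}(|u|-A)^2d\mu\ll\mathcal E$. Hence
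\[
\|u\|_2^2\ll A^2+\mathcal E\ll\int_{D_0}|u|^2d\mu+\mathcal E.
\]
Together with (\ref{on disc}), this proves the lemma.
\end{proof}

\subsection{A random height}
Let $r>0$. The circle of radius $r$ about $i$, with its rotation-invariant probability measure, can be parametrized by a uniformly distributed angle $\vartheta$. The point with angle $\vartheta$ has imaginary part
\[
y_r(\vartheta)=\bigl(e^r\cos^2(\vartheta/2)+e^{-r}\sin^2(\vartheta/2)\bigr)^{-1}.
\]

\begin{dfn}
Let $\rho_r$ be the distribution of $y_0\,y_r(\vartheta)$, where $\vartheta$ is uniform in $[0,2\pi]$ and $y_0\in[1,2]$ is independent of $\vartheta$ with density $2/y_0^2$.
\end{dfn}

We have $e^{-r}\le y_r(\vartheta)\le e^{-r}/\cos^2(\vartheta/2)$. Hence
\begin{equation}\label{rho}
\rho_r\bigl([e^{-r},\infty)\bigr)=1,\qquad\rho_r\bigl([e^{-r},4e^{-r}]\bigr)\ge\frac12.
\end{equation}

\begin{prop}\label{decay}
For $t\in\R^g$ and $r>0$, we have
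\[
\int\!\!\int_0^1e\bigl(t\cdot I(x+iy)\bigr)\,dx\,d\rho_r(y)\ll\exp\bigl(-c\|t\|^2r\bigr).
\]
\end{prop}

\begin{proof}
Let $\mathcal S_r$ be the operator of averaging over circles of radius $r$. By the theory of point-pair invariants (cf.\ \cite[Chapter 1]{iwa}), it acts on $L^2(\chi_t)$ as a function of $\Delta$. The value of this function at the point $s(1-s)$ of the spectrum is
\[
\omega_r(s)=\frac1{2\pi}\int_0^{2\pi}y_r(\vartheta)^s\,d\vartheta=\omega_r(1-s).
\]
We put $\sigma=c\|t\|^2\le1/4$. By Lemma \ref{bottom}, each point of the spectrum has the form $s(1-s)$ with $\sigma\le\mathrm{Re}(s)\le1/2$. On the real line, $\omega_r$ is convex and symmetric about $1/2$. Therefore
\[
\|\mathcal S_r\|\le\omega_r(\sigma)\le\frac{e^{-\sigma r}}{2\pi}\int_0^{2\pi}\frac{d\vartheta}{|\cos(\vartheta/2)|^{1/2}}\ll e^{-\sigma r}.
\]

The function $u=e(t\cdot I)$ lies in $L^2(\chi_t)$, and $\|u\|_2\ll1$. Let $\mathcal B$ be the box $0\le x\le1$, $1\le y\le2$. Since $\mathcal S_r$ commutes with real translations and $u$ has period $1$, the integral in the proposition equals $2\int_{\mathcal B}\mathcal S_ru\,d\mu$. The interior of $\mathcal B$ injects into $\Gamma\backslash\HH$, so this is $O(\|\mathcal S_ru\|_2)=O(e^{-\sigma r})$.
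\end{proof}

\section{Expansion in $\SL_2(\F_q)$}\label{expansion}

The aim of this section is to show that a slowly varying function of $a$ is almost independent of a slowly varying function of $a'$ (Corollary \ref{independence}). An estimate of the same kind, without the factor $N$, is proved in \cite{m-m-s}. We give a proof of the version we need.

\subsection{A norm estimate}
We use the flattening theorem of Bourgain and Gamburd. Norms of measures are taken with respect to counting measure.

\begin{thm}[{\cite[Proposition 2]{b-g}}]\label{flattening}
For $0<\eta<3/4$ there is $\epsilon>0$ with the following property. Let $q$ be a sufficiently large prime and $\nu$ a symmetric probability measure on $\SL_2(\F_q)$. Suppose that $\|\nu\|_\infty<q^{-\eta}$, that $\|\nu\|_2>q^{-3/2+\eta}$, and that $(\nu*\nu)(G_0)<q^{-\eta}$ for every proper subgroup $G_0$. Then
\[
\|\nu*\nu\|_2<q^{-\epsilon}\|\nu\|_2.
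\]
\end{thm}

We put
\[
U=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\2N&1\end{pmatrix},\qquad g_h=U^hL^h\quad(h\ge1).
\]

\begin{prop}\label{norm}
There is an absolute constant $0<\kappa\le1$ with the following property. Let $q$ be sufficiently large and let $H$ be an integer with $16N\le H\le q^{1/200}$. For every unitary representation $\pi$ of $\SL_2(\F_q)$ without non-zero invariant vectors,
\[
\Bigl\|\frac1H\sum_{h=1}^H\pi(g_h)\Bigr\|\le H^{-\kappa}.
\]
\end{prop}

\begin{proof}
We put $\ell=\lfloor\log q/(200\log H)\rfloor\ge1$, so that $q^{1/400}\le H^\ell\le q^{1/200}$.

\smallskip\noindent\textbf{Step 1.} We define a measure on a free group.

By Sanov's theorem, $U$ and $L$ freely generate a free group. For $h\ne k$ we have $g_hg_k^{-1}=U^hL^{h-k}U^{-k}$ and $g_h^{-1}g_k=L^{-h}U^{k-h}L^k$. Thus no syllable cancels completely in a reduced word in the $g_h$, and $g_1,\dots,g_H$ freely generate a free group $\Lambda$. Lengths will refer to these generators.

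Let $\xi$ be the uniform probability measure on $\{g_1,\dots,g_H\}$ and $\check\xi$ its image under inversion. We put $\tilde\nu=(\check\xi*\xi)^{*\ell}$. This is a symmetric measure supported on words of length at most $2\ell$.

Let $\mathrm{reg}$ be the left regular representation of $\Lambda$. Let $P_h$ and $Q_h$ be the projections onto the spans of the reduced words beginning with $g_h$ and with $g_h^{-1}$, respectively. Then
\[
\mathrm{reg}(g_h)=P_h\,\mathrm{reg}(g_h)+\mathrm{reg}(g_h)\,Q_h.
\]
The $P_h$ are mutually orthogonal, and so are the $Q_h$. Hence $\|\mathrm{reg}(\xi)\|\le2H^{-1/2}\le H^{-1/4}$, and
\begin{equation}\label{sup}
\|\tilde\nu*\tilde\nu\|_\infty\le\|\mathrm{reg}(\xi)\|^{4\ell}\le H^{-\ell}\le q^{-1/400}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} Let $\nu$ be the image of $\tilde\nu$ in $\SL_2(\F_q)$, and put $\eta=1/1000$. We claim that
\begin{equation}\label{coset}
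\nu(xG_0)<q^{-\eta}
\end{equation}
for every $x\in\SL_2(\F_q)$ and every proper subgroup $G_0$.

The row-sum norm of $g_h^{\pm1}$ is at most $9NH^2\le H^3$. A word of length at most $64\ell$ therefore has entries of absolute value at most $H^{192\ell}<q-1$. Such a word is trivial if it is trivial modulo $q$.

Let $\Sigma$ be the set of elements of $\Lambda$ of length at most $4\ell$ whose reductions lie in $G_0$. Reduction is injective on $\Sigma$. By Dickson's classification, $G_0$ has order at most $120$ or is metabelian.

Suppose that $G_0$ is metabelian. If $v,w\in\Sigma$ did not commute, then they would freely generate a free group. The element $[[v,w],[v,w^{-1}]]$ would then be a non-trivial word of length at most $64\ell$ with trivial reduction, which is impossible. Hence $\Sigma$ lies in a cyclic subgroup of $\Lambda$. The $n$-th power of a non-trivial element has length at least $|n|$, so $|\Sigma|\le8\ell+1$.

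In both cases $|\Sigma|\ll\log q$. By the symmetry of $\nu$ and (\ref{sup}),
\[
\nu(xG_0)^2\le(\nu*\nu)(G_0)\ll q^{-1/400}\log q.
\]
This gives (\ref{coset}) for large $q$.

\smallskip\noindent\textbf{Step 3.} We apply Theorem \ref{flattening}.

The bound (\ref{coset}) passes to the symmetric measures $\nu_j=\nu^{*2^j}$. Hence $\|\nu_{j+1}\|_2<q^{-\epsilon}\|\nu_j\|_2$ as long as $\|\nu_j\|_2>q^{-3/2+\eta}$. These norms are non-increasing and at most $1$. For $J=\lceil3/(2\epsilon)\rceil$, we therefore have $\|\nu_J\|_2\le q^{-3/2+\eta}$.

We may assume that $\pi$ is irreducible. Then $\dim\pi\ge(q-1)/2$, and the Plancherel formula gives
\[
\frac{q-1}2\,\|\pi(\nu_J)\|^2\le q^3\|\nu_J\|_2^2\le q^{2\eta}.
\]
For large $q$ we obtain
\[
\|\pi(\xi)\|^{2^{J+1}\ell}=\|\pi(\nu_J)\|\le q^{-1/4}\le H^{-50\ell}.
\]
The proposition follows with $\kappa=\min\{1,25/2^J\}$.
\end{proof}

\subsection{Slowly varying functions}

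\begin{cor}\label{independence}
Let $q$ and $H$ be as in Proposition \ref{norm}. Let $F,G:\F_q\to\C$ be bounded by $1$ in absolute value, and suppose that
\[
|F(a+1)-F(a)|\le\delta,\qquad|G(a+1)-G(a)|\le\delta\qquad(a\in\F_q).
\]
Then
\[
\Av_aF(a)G(a')=\Bigl(\frac1q\sum_{a\in\F_q}F(a)\Bigr)\Bigl(\frac1q\sum_{a\in\F_q}G(a)\Bigr)+O\bigl(H\delta+H^{-\kappa}\bigr).
\]
\end{cor}

\begin{proof}
We extend $F$ and $G$ to $\mathbb P^1(\F_q)$ by $F(\infty)=G(\infty)=0$. We put $W(x)=-1/(Nx)$ and $\tilde G=G\circ W$. Since $U^hx=x+2h$ and $W(L^{-h}x)=W(x)+2h$, we have
\[
|F(U^hx)-F(x)|\le2h\delta,\qquad|\tilde G(L^{-h}x)-\tilde G(x)|\le2h\delta
\]
for all $x\in\mathbb P^1(\F_q)$. For $1\le h\le H$, it follows that
\begin{align*}
\sum_{a\in\F_q^\times}F(a)G(a')=\sum_{x}F(x)\tilde G(x)&=\sum_xF(U^hx)\tilde G(L^{-h}x)+O(qH\delta)\\
&=\sum_xF(g_hx)\tilde G(x)+O(qH\delta).
\end{align*}
We average over $h$ and apply Proposition \ref{norm} to the space of functions of mean zero on $\mathbb P^1(\F_q)$. The average of the last sum is
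\[
\frac1{q+1}\sum_xF(x)\sum_x\tilde G(x)+O(qH^{-\kappa}).
\]
It remains to divide by $q-1$ and to note that $1/q\le H^{-\kappa}$.
\end{proof}

\section{Proof of the main result}\label{proof}

\subsection{The large sieve inequality}
Let $q$ and $H$ be as in Proposition \ref{norm}. We put
\[
Y=H^2/q,\qquad r=\log(1/Y)\ge\tfrac12\log q.
\]
For $a\in\F_q^\times$ and $y>0$, we define
\[
X(a,y)=I\Bigl(\frac aq+iy\Bigr)-I^*\Bigl(\frac{a'}q+iY\Bigr)\in\R^g.
\]
This is the modular symbol with its middle segment removed. By Proposition \ref{splitting},
\begin{equation}\label{middle}
|m(a/q)-X(a,y)|\le D:=B\log(4NH^4)\qquad\text{for }Y\le y\le4Y.
\end{equation}

\begin{lem}\label{characteristic}
For $t\in\R^g$ with $|t|\le1$, we have
\[
\Psi(t):=\int\Av_a\,e\bigl(t\cdot X(a,y)\bigr)\,d\rho_r(y)\ll\exp\bigl(-\tfrac c2\|t\|^2\log q\bigr)+H^{-\kappa}.
\]
\end{lem}

\begin{proof}
By (\ref{rho}), only heights $y\ge Y$ occur. For such $y$ we put
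\[
F_y(a)=e\bigl(t\cdot I(a/q+iy)\bigr),\qquad G(a)=e\bigl(-t\cdot I^*(a/q+iY)\bigr).
\]
A horizontal segment of Euclidean length $1/q$ at height at least $Y$ has hyperbolic length at most $H^{-2}$. By (\ref{lipschitz}), Corollary \ref{independence} applies to $F_y$ and $G$ with $\delta\ll H^{-2}$. For the same reason, the mean of $F_y$ over $\F_q$ differs from $\int_0^1e(t\cdot I(x+iy))\,dx$ by $O(H^{-2})$. Hence
\[
\Av_a\,e\bigl(t\cdot X(a,y)\bigr)=\Bigl(\frac1q\sum_{a\in\F_q}G(a)\Bigr)\int_0^1e\bigl(t\cdot I(x+iy)\bigr)\,dx+O(H^{-\kappa}),
\]
uniformly in $y$. The first factor is independent of $y$ and has absolute value at most $1$. We integrate against $\rho_r$ and apply Proposition \ref{decay}.
\end{proof}

\begin{thm}\label{sieve}
Let $q\nmid N$ be any prime. Let $\T\subset(\R/\Z)^g$ be a non-empty finite set such that $\|t-t'\|\ge(\log q)^{-1/2}$ for distinct $t,t'\in\T$.
\begin{enumerate}
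\item For all complex numbers $\alpha_t$,
\[
\Av_a\Bigl|\sum_{t\in\T}\alpha_t\,e\bigl(t\cdot m(a/q)\bigr)\Bigr|^2\ll\bigl(\log(2|\T|)\bigr)^g\sum_{t\in\T}|\alpha_t|^2.
\]
\item For every function $\beta:\F_q^\times\to\C$,
\[
\sum_{t\in\T}\Bigl|\Av_a\,\beta(a)\,e\bigl(t\cdot m(a/q)\bigr)\Bigr|^2\ll\bigl(\log(2|\T|)\bigr)^g\,\Av_a|\beta(a)|^2.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The assertion (2) is dual to (1), so it suffices to prove (1).

The spacing condition gives $|\T|\ll(\log q)^{g/2}$. If $q$ is bounded, then so is $|\T|$, and (1) follows from the Cauchy--Schwarz inequality. We may therefore assume that $q$ is large. We choose
\[
H=\max\bigl\{16N,\lceil|\T|^{1/\kappa}\rceil\bigr\}.
\]
Then $H\le q^{1/200}$, and
\begin{equation}\label{choice}
|\T|H^{-\kappa}\le1,\qquad1+D\ll\log(2|\T|).
\end{equation}

We represent the elements of $\T$ by vectors in $[-1/2,1/2)^g$ and put
\[
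T(x)=\sum_{t\in\T}\alpha_t\,e(t\cdot x)\qquad(x\in\R^g).
\]
We fix a Schwartz function $k$ on $\R^g$ whose Fourier transform equals $1$ on $[-1/2,1/2]^g$. Then $T=T*k$. By the Cauchy--Schwarz inequality, for all $x,v\in\R^g$,
\[
|T(x+v)|^2\le\|k\|_1\int_{\R^g}|T(x+u)|^2\,|k(v-u)|\,du.
\]
If $|v|\le D$, then $|k(v-u)|\ll w(u)$, where
\[
w(u)=\bigl(1+\max\{0,|u|-D\}\bigr)^{-g-1},\qquad\int_{\R^g}w(u)\,du\ll(1+D)^g.
\]
By (\ref{middle}), for every $a$ and every $y\in[Y,4Y]$ we therefore have
\[
|T(m(a/q))|^2\ll\int_{\R^g}|T(X(a,y)+u)|^2\,w(u)\,du.
\]
The middle segment does not appear on the right-hand side.

We integrate this inequality against $\rho_r$ over $[Y,4Y]$, which has measure at least $1/2$ by (\ref{rho}). Since the integrand is non-negative, we may then extend the integral to all $y$. Averaging over $a$, we obtain
\begin{equation}\label{majorant}
\Av_a|T(m(a/q))|^2\ll\int_{\R^g}\Bigl(\int\Av_a|T(X(a,y)+u)|^2\,d\rho_r(y)\Bigr)w(u)\,du.
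\end{equation}

The inner integral equals
\[
\sum_{t,t'\in\T}\alpha_t\overline{\alpha_{t'}}\,e\bigl((t-t')\cdot u\bigr)\,\Psi(t-t').
\]
Since $2|\alpha_t\alpha_{t'}|\le|\alpha_t|^2+|\alpha_{t'}|^2$ and $|\Psi|$ is even, this is at most
\[
\sum_{t\in\T}|\alpha_t|^2\cdot\max_{t\in\T}\sum_{t'\in\T}|\Psi(t-t')|.
\]
For $n\ge0$, the spacing condition shows that $O((n+1)^g)$ elements $t'\in\T$ satisfy $n\le\|t-t'\|\sqrt{\log q}<n+1$. By Lemma \ref{characteristic} and (\ref{choice}),
\[
\sum_{t'\in\T}|\Psi(t-t')|\ll\sum_{n\ge0}(n+1)^ge^{-cn^2/2}+|\T|H^{-\kappa}\ll1.
\]
Thus the right-hand side of (\ref{majorant}) is $O\bigl((1+D)^g\sum_t|\alpha_t|^2\bigr)$, and (\ref{choice}) completes the proof.
\end{proof}

\subsection{Distribution in residue classes}
For a non-empty subset $A\subseteq\F_q^\times$, an integer $n\ge1$ and $b\in(\Z/n\Z)^g$, we put
\[
\nu_A(b;n)=\frac{\#\{a\in A;\ m(a/q)\equiv b\bmod n\}}{|A|}.
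\]
We write $\nu_q(b;n)$ when $A=\F_q^\times$.

\begin{thm}\label{general}
Let $q\nmid N$ be a prime and $A\subseteq\F_q^\times$ a non-empty subset.
\begin{enumerate}
\item For $2\le P\le(\log q)^{1/4}$,
\[
\sum_{p\le P}\ p^g\sum_{b\in\F_p^g}\left(\nu_A(b;p)-\frac1{p^g}\right)^2\ll\frac q{|A|}(\log P)^g.
\]
\item For every integer $n$ with $2\le n\le(\log q)^{1/2}$ and every $b\in(\Z/n\Z)^g$,
\[
\nu_A(b;n)\ll\frac q{|A|}\left(\frac{\log n}n\right)^g.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1). Let $\T$ be the set of elements of $(\R/\Z)^g$ whose order is a prime $p\le P$. Then $|\T|\le P^{g+1}$, and distinct elements of $\T$ are at distance at least $P^{-2}\ge(\log q)^{-1/2}$. By Parseval's identity on each $\F_p^g$, the left-hand side equals
\[
\sum_{t\in\T}\Bigl|\frac1{|A|}\sum_{a\in A}e\bigl(t\cdot m(a/q)\bigr)\Bigr|^2.
\]
We apply Theorem \ref{sieve} (2), taking $\beta$ to be $(q-1)/|A|$ times the characteristic function of $A$.

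(2). Since $|A|\,\nu_A(b;n)\le(q-1)\nu_q(b;n)$, we may assume that $A=\F_q^\times$. Let $\T$ be the $n$-torsion subgroup of $(\R/\Z)^g$, and put $\alpha_t=n^{-g}e(-t\cdot b)$. On $\Z^g$, the function $\sum_t\alpha_te(t\cdot x)$ is the characteristic function of the class $b$. Since $\sum_t|\alpha_t|^2=n^{-g}$, the assertion follows from Theorem \ref{sieve} (1).
\end{proof}

By Remark \ref{elliptic case}, Theorem \ref{main} is the case $g=1$, $A=\F_q^\times$. Taking $n=\lfloor\sqrt{\log q}\rfloor$ in (2), we also obtain a bound for repeated coefficients.

\begin{cor}
For a prime $q\ge17$ not dividing $N$, each rational number occurs $O\bigl(q\log\log q/\sqrt{\log q}\bigr)$ times among the coefficients of $\theta_q$.
\end{cor}

\section{Exceptional primes}\label{exceptional}

The following example, which comes from the Shimura covering, shows that the exceptions in Corollary \ref{almost all} cannot be removed without a hypothesis on $p$.

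\begin{prop}
Let $E=X_0(11)$ and $\lambda=[\,\cdot\,]^+$. For every prime $q\ne11$, the class of $m(a/q)$ modulo $5$ is independent of $a\in\F_q^\times$.
\end{prop}

\begin{proof}
Let $V$ be the space of homomorphisms $\Gamma_0(11)\to\F_5$ which vanish on parabolic elements. It has dimension two, and conjugation by $\mathrm{diag}(-1,1)$ acts on it as an involution. Let $\varphi^\pm:\Gamma_0(11)\to\Z$ be the surjections attached to $[\,\cdot\,]^\pm$. Their reductions are non-zero eigenvectors with eigenvalues $\pm1$, so each of them spans its eigenspace.

The lower right entry defines a surjection $\Gamma_0(11)\to\F_{11}^\times/\{\pm1\}\cong\F_5$. This is an invariant element of $V$, and hence $\varphi^+\bmod5$ is a multiple of it. Finally, $m(a/q)=\varphi^+(\gamma)$ for the matrix $\gamma$ in the proof of Proposition \ref{splitting}, and the lower right entry of $\gamma$ is $q$.
\end{proof}

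\begin{rem}
Conjecture \ref{conj} predicts that nothing of this kind happens at the primes it covers. Our argument does not use the Galois representation of $E$, and so it cannot distinguish those primes from the prime $5$ above. It shows only that at any one prime level few primes can be biased.
\end{rem}

\end{document}
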